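\documentclass[12pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
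\title[Decomposing a modular Jacobian by hand]{Decomposing a modular Jacobian of dimension $1777$ by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auffarth showed, by a computer calculation of newforms, that a modular curve of level $120$ and genus $1777$ has completely decomposable Jacobian. We give a proof that needs no computer. A finite group action breaks the Jacobian into elliptic curves and seven abelian surfaces, and we split these surfaces directly.
\end{abstract}

\maketitle

\section{Introduction}

Call an abelian variety over an algebraically closed field \emph{completely decomposable} if all its simple factors are elliptic curves. Ekedahl and Serre \cite{ES93} asked whether complex curves with completely decomposable Jacobian occur in every genus, or at least in unbounded genus, and gave examples up to genus $1297$. Further genera below this value were obtained from group actions by Paulhus and Rojas \cite{PR17}, and from modular curves by Yamauchi \cite{Yam} and by Paulhus and Sutherland \cite{PS25}, among others.

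The first larger example is due to Auffarth \cite{Auf}. Let $\Gamma\subset\SL(2,\Z)$ consist of the matrices that are scalar modulo $8$, upper triangular modulo $3$, and $\pm I$ modulo $5$. Equivalently,
\begin{equation}\label{eq:Gamma}
\Gamma=\bigl\{\smat abcd\in\SL(2,\Z):\ 40\mid b,\ \ 120\mid c,\ \ d\equiv\pm1\ (\mathrm{mod}\ 5)\bigr\}.
\end{equation}

\begin{theorem}[Auffarth]\label{main}
The modular curve $X_\Gamma$ is of genus $1777$ and can be defined over $\Q$. Over $\Qbar$, its Jacobian is isogenous to a product of elliptic curves.
\end{theorem}

The proof in \cite{Auf} uses a computer to split $30$ spaces of newforms into $264$ Galois orbits, and to verify twist identities for sixteen orbits with Sturm bounds as large as $1920$. It then applies Faltings' isogeny theorem and the theory of inner twists of Ribet, Momose and Quer. A second computer verification in \cite{Auf} combines the Chevalley--Weil formula at level $360$ with $15576$ Hecke traces. We know of no other proof.

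Our argument runs as follows. We first replace $X_\Gamma$ by a quotient $Y$ whose Jacobian has the same simple factors. The curve $Y$ is a Galois cover of $X_0(6)^+\cong\PP^1$ with four branch points. After separating the parts of $J(Y)$ that are old and new at $3$, the Chevalley--Weil formula shows that the Galois group cuts $J(Y)$ into pieces of dimension at most $1$, apart from seven surfaces. Six of these split for structural reasons, and the last is split by an explicit $4\times4$ matrix. Every calculation appears in the text. The deepest result we quote is the description by Deligne and Rapoport of the reduction of a modular curve. Unlike \cite{Auf}, we do not determine the decomposition over $\Q$.

The technique of decomposing Jacobians by group actions is that of \cite{ES93,LR04,PR17}. Our use of it is a geometric form of the sorting of newforms by local types and Atkin--Lehner signs, as in \cite{DPT,Rob}.

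\subsection*{Notation}
We work over $\C$. This suffices, because the abelian subvarieties of an abelian variety defined over $\Qbar$ are defined over $\Qbar$. We write $\sim$ for isogeny and $\End_\Q(A)=\End(A)\otimes\Q$. Matrices $\smat abcd$ are taken up to scalars, so $\Gamma(L)$ and $\Gamma_0(L)$ are subgroups of $\PSL(2,\Z)$. The compactified quotient of the upper half-plane by $H$ is $X_H$, and we identify its holomorphic differentials with cusp forms of weight two. Finally, $T=\smat1101$, $q=e^{2\pi iz}$, $\eta$ is Dedekind's function, and $\chi_5$ is the character $\left(\frac d5\right)$ of $\Gamma_0(5)$.

\section{The curve $X_\Gamma$}

\begin{proposition}\label{genus}
The curve $X_\Gamma$ has genus $1777$ and a model over $\Q$.
\end{proposition}

\begin{proof}
The group $\Gamma$ is the kernel of the surjection from $\Gamma_0(3)$ onto
\[
\bigl(\SL(2,\Z/8\Z)/\text{scalars}\bigr)\times\PSL(2,\F_5),
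\]
a group of order $96\cdot60=5760$. The rational curve $X_0(3)$ has one elliptic point and two cusps. Their stabilizers are generated by $\smat1{-1}3{-2}$, $T$ and $\smat1031$, whose images have orders $3$, $40$ and $40$. Hence $2g-2=5760\,(1-\frac13-\frac2{40})=3552$.

For the model we argue as in \cite{Auf}. By \eqref{eq:Gamma}, the substitution $z\mapsto z/40$ conjugates $\Gamma$ to the subgroup of $\Gamma_0(4800)$ given by $d\equiv\pm1\pmod5$. So $X_\Gamma$ is a quotient of $X_1(4800)$ by diamond automorphisms, and these are defined over $\Q$ \cite[Chapter 7]{DS05}.
\end{proof}

Now put
\[
K=\bigl\{\smat abcd\in\Gamma(2):c\equiv2b\ (\mathrm{mod}\ 8)\bigr\},\qquad K_3=K\cap\Gamma_0(3),
\]
and let $Y=X_{K_3\cap\Gamma(5)}$ and $Y_0=X_{K\cap\Gamma(5)}$.

\begin{proposition}\label{reduction}
The group $K$ is normal of index $8$ in $\Gamma_0(2)$. Every simple factor of $J(X_\Gamma)$ is a factor of $J(Y)$.
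\end{proposition}

\begin{proof}
Let $\Lambda=\Gamma_0(3)\cap\Gamma(5)$. The map $\smat abcd\mapsto(ab/2,ac/2)$ is a homomorphism from $\Gamma(2)$ onto $(\Z/4\Z)^2$, and it identifies the latter with the group $(\Gamma(2)\cap\Lambda)/\Gamma$ of automorphisms of $X_\Gamma$. Its characters are
\[
\phi_m\smat abcd=i^{\,a(m_1b-m_2c)/2},\qquad m\in(\Z/4\Z)^3,\quad m_1+m_2+m_3=0.
\]
Here $i^{m_1},i^{m_2},i^{m_3}$ are the values on the parabolic generators of $\Gamma(2)$ at the cusps $\infty,0,1$. Since $\Lambda$ maps onto $\SL(2,\F_2)$, conjugation by $\Lambda$ realizes every permutation of the $m_j$. The group $K$ is the kernel of $\phi_{(2,1,1)}$, and $T$ fixes this character. This gives the first assertion.

Each simple factor of $J(X_\Gamma)$ occurs in the Jacobian of one of the quotients $X_m=X_\Gamma/\ker\phi_m$. Up to permutation, $m$ is a multiple of $(2,1,1)$ or equals $(0,1,3)$. In the first case $X_m$ is a quotient of $Y$. In the second, $\ker\phi_m$ is given by $2\mid b$ and $8\mid c$, so $z\mapsto2z$ is an isomorphism from $X_m$ to $X_{\Gamma(4)\cap\Lambda}$. Only characters with all $m_j$ even occur in the cohomology of this last curve, and these belong to the first case.
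\end{proof}

\section{Preliminaries on abelian varieties}

\subsection{Group actions}
Let a finite group $G$ act on an abelian variety $A$. For a representation $V$ of $G$ over $\Q$, define an abelian variety $A_V$, up to isogeny, by
\[
H^1(A_V,\Q)=\Hom_G(V,H^1(A,\Q)).
\]
The algebra $\End_G(V)$ acts on it, and $A$ is isogenous to a product of powers of the $A_V$ with $V$ irreducible \cite{LR04}.

Let $C\to\PP^1$ be a $G$-cover with local monodromies $g_1,\dots,g_k$, and let $W$ be a complex representation with $W^G=0$. Write the eigenvalues of $g$ on $W$ as $e^{2\pi ix}$ with $0\le x<1$, and let $\alpha_W(g)$ be the sum of the $x$. The Chevalley--Weil formula \cite{CW34} states that
\begin{equation}\label{CW}
\dim\Hom_G(W,H^0(C,\Omega^1))=-\dim W+\sum_j\alpha_W(g_j).
\end{equation}
(The opposite orientation convention exchanges $W$ and $\overline W$, which will not matter.) For $V$ defined over $\Q$ with $V^G=0$, this becomes
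\begin{equation}\label{RH}
2\dim J(C)_V=(k-2)\dim V-\sum_j\dim V^{g_j}.
\end{equation}

\subsection{Old and new parts}\label{oldnew}
Let $H$ be a congruence subgroup of level $L$ prime to $3$, whose image modulo $L$ is normalized by $\smat3001$. The maps $z\mapsto z$ and $z\mapsto3z$ induce a homomorphism $J(X_H)^2\to J(X_{H\cap\Gamma_0(3)})$ with finite kernel. Its image is the \emph{old part}, and the complementary abelian subvariety is the \emph{new part}. By Deligne and Rapoport, over a suitable number field the old part has good reduction above $3$ and the new part has purely toric reduction there (\cite[V.1, VI.6]{DR73}; see also \cite[Chapter 13]{KM85}). We need two standard consequences; for the second, compare \cite{Rib81}.

\begin{lemma}\label{toric}
\begin{enumerate}
\item Homomorphisms between factors of such Jacobians respect the old and new parts.
\item If a surface $A$ is a factor of a new part and $\End_\Q(A)$ contains an imaginary quadratic field, then $A$ is not simple.
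\end{enumerate}
\end{lemma}

\begin{proof}
No nonzero abelian variety has both good and toric reduction, which gives (1). In (2), $\End_\Q(A)$ acts on the rational character group of the torus, a plane over $\Q$. If $A$ were simple, this division algebra would have dimension at most $2$, so it would equal the given field. But the endomorphism algebra of a complex abelian surface is never an imaginary quadratic field (Shimura \cite{Shi63}; an elementary proof is in \cite{Rup}).
\end{proof}

\subsection{Surfaces with an automorphism of order four}
The following criterion is essentially known; compare \cite{BvG}.

\begin{lemma}\label{four}
Let $A$ be an abelian surface with a polarization of type $(d_1,d_2)$, preserved by an automorphism $\sigma$ with $\sigma^2=-1$. If $d_1d_2$ is a sum of two squares, then $A$ is not simple.
\end{lemma}

\begin{proof}
Regard $H_1(A,\Z)$ as a free $\Z[i]$-module through $\sigma$. If $E$ is the Riemann form, then $\Phi(x,y)=E(x,y)+iE(x,\sigma y)$ is skew-Hermitian and $|\det\Phi|=d_1d_2$. The complex structure $\jmath$ of $H_1(A,\R)$ commutes with $\sigma$ and preserves $\Phi$. It suffices to find a rational plane whose real span is stable under $\jmath$.

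If $\jmath=\pm\sigma$, any $\Q(i)$-line will do. Otherwise $\jmath$ has eigenvalues $i$ and $-i$, and $E(x,\sigma x)$ has opposite signs on the two eigenlines. The Hermitian form $\Phi/i$ then has determinant $-d_1d_2$, so it is isotropic, as $d_1d_2$ is a norm from $\Q(i)$. Thus $\Phi$ has matrix $\smat01{-1}0$ in some $\Q(i)$-basis. A complex matrix of determinant $1$ preserving this skew-Hermitian form is real. Hence $\jmath$ preserves the real span of the basis.
\end{proof}

\section{Analyzing the constituents of $J(Y)$}

\subsection{The groups}
For $L=2,6$, let $\Gamma_0(L)^+$ be the group of integer matrices with $L\mid c$ whose determinant is a positive common divisor of $L$, $a$ and $d$. Put $\Delta=\Gamma_0(6)^+$, $\Delta_0=\Gamma_0(2)^+$ and
\[
s_2=\smat2{-1}6{-2},\quad s_3=\smat3{-2}6{-3},\quad s_6=\smat0{-1}60,\qquad w=\smat0{-1}20,\quad r=wT.
\]
The group $\Delta_0$ is the Hecke triangle group of signature $(2,4,\infty)$, with generators $w,r,T$. The group $\Delta$ has genus $0$ and signature $(2,2,2,\infty)$, with generators $s_3,s_2,s_6$ and $T=s_3s_2s_6$. Indeed, the $s_j$ are the half-turns about the finite vertices of the quadrilateral $\infty$, $i/\sqrt6$, $(2+i\sqrt2)/6$, $(3+i\sqrt3)/6$, which has three right angles; so they generate a group of covolume $\pi$, which is the covolume of $\Delta$. Note that $s_2$ is conjugate to $w$ in $\Delta_0$, being an involution of determinant $2$.

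Conjugation by $w$ and by $s_6$ sends $(b,c)$ to $(-c/2,-2b)$ and $(-c/6,-6b)$. Hence $K$ is normal in $\Delta_0$, and $K_3$ is normal in $\Delta=\langle\Gamma_0(6),s_2,s_6\rangle$. The quotient $P=\Delta/K_3$ has order $32$.

\begin{lemma}\label{P}
\begin{enumerate}
\item $P$ is the wreath product $\langle s_2,s_6\rangle\wr\langle s_3\rangle\cong(\Z/2\Z)^2\wr\Z/2\Z$.
\item If $\gamma=\smat abcd\in\Delta$ and $5\mid c$, then $\gamma$ and $\gamma'=\smat a{5b}{c/5}d$ have the same image in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s_j'=s_3s_js_3$. The squares of $s_2s_6$, $s_2's_2$, $s_6's_6$ and $s_2s_6'$ are
\[
\smat52{12}5,\qquad\smat{19}{-4}{24}{-5},\qquad\smat{175}{48}{288}{79},\qquad\smat{13}{-8}{96}{-59},
\]
which lie in $K_3$. These relations and their conjugates by $s_3$ say that $s_2,s_6,s_2',s_6'$ commute in $P$. Comparing orders gives (1). For (2), the off-diagonal entries of $\gamma'\gamma^{-1}\in\Gamma_0(6)$ are $4ab/\det\gamma$ and $-4cd/(5\det\gamma)$, which are divisible by $4$ and $24$ respectively.
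\end{proof}

The Galois group $G$ of $Y\to X_\Delta$ embeds in $P\times S_5$, where $S_5=\PGL(2,\F_5)$. By the Chinese Remainder Theorem, $\Delta\cap\Delta_0$ maps onto the Galois group $G_0$ of $Y_0\to X_{\Delta_0}$. This identifies $G_0$ with a subgroup of index $2$ in $G$ containing $1\times A_5$, and we regard $w$ and $r$ as elements of $G$.

Write $J=J(Y)\sim O\times N$ for the decomposition into old and new parts (take $H=K\cap\Gamma(5)$ in \S\ref{oldnew}). The element $s_3=\smat1{-2}2{-3}\smat3001$ exchanges the two copies of $J(Y_0)$ in $O$. Thus $H^1(O)=\Ind_{G_0}^GH^1(Y_0)$, and Frobenius reciprocity gives
\begin{equation}\label{ON}
J_V\sim O_V\times N_V,\qquad O_V\sim J(Y_0)_{V|G_0}.
\end{equation}

\subsection{The representations}
By Lemma~\ref{P}, all irreducible representations of $P$ are defined over $\Q$. Eight have dimension $1$. In the other six, $s_3$ acts as $\smat0110$, while $s_2$ and $s_6$ are diagonal and not both scalar. We call them $\kappa_2^\pm$, $\kappa_6^\pm$ and $\kappa_{12}^\pm$, according as $s_2$, $s_6$ or $s_2s_6$ acts as $\pm1$. In each of them $w$ acts as $\pm s_2$, so $r$ acts as $\pm s_3s_6$. This gives the eigenvalues in Table~\ref{tab}.

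The sign of an element of $\PGL(2,\F_5)$ is the quadratic character of its determinant. So in $S_5$ the elements $s_2,s_3,w$ are transpositions, $s_6$ is a double transposition, $r$ is a $4$-cycle and $T$ is a $5$-cycle. Let $\tau_1$ be the trivial representation, let $\tau_1\oplus\tau_4$ and $\tau_1\oplus\tau_5$ be the permutation representations on five letters and on $\PP^1(\F_5)$, and let $\tau_6=\bigwedge^2\tau_4$. Up to twisting by the sign, these are the irreducible representations of $S_5$:
\[
\begin{array}{l|cccc}
&\tau_1&\tau_4&\tau_5&\tau_6\\\hline
\Tr s_2=\Tr s_3&1&2&-1&0\\
\Tr s_6&1&0&1&-2\\
\text{eigenvalues of }r&\ 1\ &\ \pm1,\pm i\ &\ 1,\pm1,\pm i\ &\ \pm1,\pm i,\pm i\\
\dim\tau^T&1&0&1&2
\end{array}
\]
On $G$ the sign agrees with a character of $P$. Therefore every simple factor of $J$ occurs in $O_V$ or $N_V$ for some $V=\kappa\otimes\tau_n$, with $\kappa$ an irreducible representation of $P$.

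\begin{table}[ht]
\centering
\caption{The eigenvalues of $T$ and $r$ on $\kappa$, and the pair $(\dim O_V,\dim N_V)$ for $V=\kappa\otimes\tau_n$.}\label{tab}
\begin{tabular}{c cc cccc}
\toprule
$\kappa$&$T$&$r$&$\tau_1$&$\tau_4$&$\tau_5$&$\tau_6$\\
\midrule
$\kappa_2^+$&$\pm i$&$\pm i$&$(0,0)$&$(0,1)$&$(\mathbf2,1)$&$(1,\mathbf2)$\\
$\kappa_2^-$&$\pm i$&$\pm i$&$(1,0)$&$(\mathbf2,1)$&$(1,1)$&$(1,\mathbf2)$\\
$\kappa_6^+$&$\pm i$&$\pm1$&$(0,0)$&$(1,1)$&$(1,1)$&$(\mathbf2,\mathbf2)$\\
$\kappa_6^-$&$\pm i$&$\pm1$&$(0,1)$&$(1,1)$&$(1,\mathbf2)$&$(\mathbf2,0)$\\
$\kappa_{12}^\pm$&$\pm1$&$\pm i$&$(0,0)$&$(1,1)$&$(1,1)$&$(0,\mathbf2)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition}\label{dims}
Let $V=\kappa\otimes\tau_n$. If $\dim\kappa=1$, then $O_V$ and $N_V$ have dimension at most $1$. If $\dim\kappa=2$, their dimensions are those of Table~\ref{tab}.
\end{proposition}

\begin{proof}
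If $\dim V=1$, then $J_V$ comes from a cover of $\PP^1$ of degree at most $2$ with at most four branch points, so $\dim J_V\le1$. Suppose that $\dim V>1$. Then $V^{G_0}=0$: for $n>1$ because $A_5\subset G_0$, and for $n=1$ because $V$ is irreducible and $G_0$ has index $2$. Applying \eqref{RH} to $Y_0$ and to $Y$, and using \eqref{ON}, we get
\begin{align}
2\dim O_V&=\tfrac12(\dim V-\Tr s_2)-\dim V^r-\dim V^T,\label{dimO}\\
2\dim N_V&=\dim V^r-\tfrac12(\Tr s_3+\Tr s_6).\label{dimN}
\end{align}
If $\dim\kappa=1$, then $\dim V-\Tr s_2\le6$, $\dim V^r\le2$ and $|\Tr s_3|+|\Tr s_6|=2$, so both right-hand sides are at most $3$. If $\dim\kappa=2$, substitution gives the table.
\end{proof}

\begin{corollary}\label{seven}
To prove Theorem~\ref{main}, it is enough to show that none of the following surfaces is simple:
\[
O_{\kappa_2^-\otimes\tau_4},\quad O_{\kappa_2^+\otimes\tau_5},\quad
O_{\kappa_6^\pm\otimes\tau_6},\quad N_{\kappa_6^+\otimes\tau_6},\quad
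N_{\kappa_6^-\otimes\tau_5},\quad N_{\kappa_{12}^\pm\otimes\tau_6},\quad
N_{\kappa_2^\pm\otimes\tau_6}.
\]
\end{corollary}

\begin{proof}
Combine Propositions~\ref{genus}, \ref{reduction} and \ref{dims}.
\end{proof}

Where a sign $\pm$ appears in this list, it does not affect the surface. Indeed, $\kappa_6^+$ and $\kappa_6^-$ agree on $G_0$, and twisting by the sign character fixes $\tau_6$ and exchanges $\kappa_j^+$ with $\kappa_j^-$ for $j=2,12$.

\section{The seven surfaces}

\subsection{Cyclic covers of degree four}
Let $(\kappa,\tau)$ be $(\kappa_2^-,\tau_4)$ or $(\kappa_2^+,\tau_5)$. The group $G_0=\langle w,T\rangle$ acts on $\kappa\cong\Q(i)$ through a character $\lambda$ of order $4$. Let $H\subset G_0$ be a point stabilizer for the permutation representation $\tau_1\oplus\tau$. On the curve $C=Y_0/(H\cap\ker\lambda)$, the element $T^5$ induces an automorphism $\sigma$ of order $4$. By Frobenius reciprocity, the image of $1-\sigma^2$ in $J(C)$ is isogenous to $O_\kappa\times O_{\kappa\otimes\tau}$.

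For $\tau_5$ we have $O_\kappa=0$. For $\tau_4$, the factor $O_\kappa$ is the part pulled back by the degree five map $\pi\colon C\to Y_0/\ker\lambda$. So $O_{\kappa\otimes\tau}$ is isogenous to the image $A\subset J(C)$ of the symmetric idempotent
\[
e=\tfrac12(1-\sigma^2)\qquad\text{or}\qquad e=\tfrac12(1-\sigma^2)(1-\tfrac15\pi^*\pi_*),
\]
respectively, which commutes with $\sigma$. As $H_1(C,\Z)$ is unimodular, the dual lattice of $H_1(A,\Z)$ is $eH_1(C,\Z)$. Since $10e$ is integral, the induced polarization of $A$ has type $(d_1,d_2)$ with $d_j\mid10$. Thus $d_1d_2$ is a sum of two squares, and $A$ is not simple by Lemma~\ref{four}.

\subsection{Multiplication by $\sqrt{-5}$}
Let $\kappa=\kappa_6^\pm$ and $V=\kappa\otimes\tau_6$. On $A_5$, the representation $\tau_6$ is the sum of the two icosahedral representations, in which $T$ has eigenvalues $1,\zeta^{\pm1}$ and $1,\zeta^{\pm2}$, where $\zeta=e^{2\pi i/5}$. Let $R$ act as $\sqrt5$ on the first and as $-\sqrt5$ on the second. This operator is rational, since $4R$ is the difference of the two class sums of $5$-cycles in $A_5$. Both $R$ and $\kappa(T)$ commute with $s_6$ and anticommute with $s_2$ and $s_3$. Hence $u=\kappa(T)\otimes R$ lies in $\End_G(V)$, and $u^2=-5$. By Lemma~\ref{toric}(2), $N_{\kappa_6^+\otimes\tau_6}$ is not simple.

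For $O_V$, write $V\otimes\C=W\oplus\overline W$, where $u=i\sqrt5$ on $W$. The eigenvalues of $T$ on $W$ are $i,\ i\zeta^{\pm1},\ -i,\ -i\zeta^{\pm2}$, so
\[
\alpha_W(T)=\tfrac1{20}(5+9+1+15+3+7)=2,\qquad\alpha_{\overline W}(T)=4.
\]
The operator $1\otimes R$ preserves $W$ and anticommutes with $w$ and $r$. So each of these has the eigenvalues $i$ and $-i$ equally often on $W$, and contributes equally to \eqref{CW} for $W$ and $\overline W$. The multiplicities of $W$ and $\overline W$ in $H^0(Y_0,\Omega^1)$ therefore differ by $2$. Their sum is $\dim O_V=2$, so $u$ is a scalar on the tangent space of $O_V$. Every $\Q(u)$-line in $H_1(O_V,\Q)$ then defines an elliptic curve.

\subsection{Degeneracy maps}\label{degeneracy}
We use twice the following remark: for $p>1$, no nonzero finite-dimensional space of cusp forms is stable under $f(z)\mapsto f(pz)$, since this multiplies the order of vanishing at $\infty$ by $p$.

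Let $\kappa=\kappa_6^-$, so that $J_\kappa=N_\kappa$ is an elliptic factor of $J(X_{K_3})$. By Lemma~\ref{P}(2), $z\mapsto5z$ defines a map $Y\to X_{K_3}$ that is equivariant for the subgroup $\Delta'\subset\Delta$ given by $5\mid c$. Pulling back gives a morphism of Hodge structures
\[
H^1(J_\kappa)\longrightarrow\Hom_{\Delta'}(\kappa,H^1(Y))=H^1(J_\kappa)\oplus H^1(J_{\kappa\otimes\tau_5}).
\]
Its second component is nonzero by the remark. By Lemma~\ref{toric}(1), the elliptic curve $N_\kappa$ is a factor of $N_{\kappa_6^-\otimes\tau_5}$.

For a character $\nu$ of $\Gamma_0(6)/K_3=\Gamma_0(2)/K$, let $M(\nu)$ be the space of weight two cusp forms on $\Gamma_0(30)$ with character $\nu\chi_5$. Let $B(\nu)$ be the factor of $J$ with cotangent space $M(\nu)+M(\bar\nu)$. Inducing $\chi_5$ from $\Gamma_0(30)$ to $\Gamma_0(6)$ gives the restriction of $\tau_6$, so
\begin{equation}\label{ind}
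\Ind_{\Gamma_0(30)}^\Delta(\nu\chi_5)=\bigl(\Ind_{\Gamma_0(6)}^\Delta\nu\bigr)\otimes\tau_6.
\end{equation}
A character $\nu$ is determined by its values on the generators $T$ and $wTw^{-1}$ of $\Gamma_0(2)$. The character $\varepsilon$ with values $(1,-1)$ has kernel $\Gamma_0(4)$ and occurs in both $\kappa_{12}^\pm$. The character $\xi$ with values $(i,i)$ occurs in both $\kappa_2^\pm$. As $[\Delta:\Gamma_0(6)]=4$, they induce $\kappa_{12}^+\oplus\kappa_{12}^-$ and $\kappa_2^+\oplus\kappa_2^-$. By \eqref{ind},
\begin{equation}\label{B}
B(\varepsilon)\sim N_{\kappa_{12}^\pm\otimes\tau_6}^2,\qquad B(\xi)\sim J_{\kappa_2^\pm\otimes\tau_6}^4.
\end{equation}
The trivial character induces a sum of four characters, so $B(1)$ is completely decomposable by Proposition~\ref{dims}. It is nonzero, since $\dim N_{\tau_6}=1$ by \eqref{dimN}.

Now $f(z)\mapsto f(2z)$ maps $M(1)$ into $S_2(60,\chi_5)=M(1)\oplus M(\varepsilon)$, with nonzero second component by the remark. This map comes from a morphism of curves, so $B(1)$ and $B(\varepsilon)$ have a common factor. Hence $N_{\kappa_{12}^\pm\otimes\tau_6}$ is not simple.

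\subsection{Four eta products}
It remains to split $A=N_{\kappa_2^\pm\otimes\tau_6}$. By \eqref{ind} and \eqref{B}, the new part of $M(\xi)$ has dimension $4$, and the new part of $B(\xi)$ is isogenous to $A^4$. On $B(\xi)$ we have $T^2=-1$.

Forms in $M(\xi)$ have expansions $\sum a_nq^{n/4}$ with $n\equiv1\pmod4$. For $p=3,5$ put $U_p(\sum a_nq^{n/4})=\sum a_{pn}q^{n/4}$. Then
\[
U_5f(z)=\frac15\sum_{j=0}^4f\Bigl(\frac{z+4j}5\Bigr).
\]
If $f\in M(\xi)$, Lemma~\ref{P}(2) shows that $f(z/5)$ transforms by $\xi\chi_5$ under the subgroup $5\mid b$ of $\Gamma_0(30)$. The $T^{4j}$ represent the cosets of this subgroup, and $\xi\chi_5$ is trivial on them. So the correspondence $U_5$ preserves $M(\xi)$, and likewise $M(\bar\xi)$. It therefore defines an element of $\End_\Q(B(\xi))$ commuting with $T$, which preserves the new part by Lemma~\ref{toric}(1).

\begin{lemma}\label{U5}
The eigenvalues of $U_5$ on the new part of $M(\xi)$ are $1\pm2i$ and $-2\pm i$.
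\end{lemma}

\begin{proof}
We use three classical forms of weight one, expanded by the identities of Euler and Gauss:
\begin{align*}
h&=\eta(z)\eta(5z)\\
&=q^{1/4}\bigl(1-q-q^2+q^6+2q^7-2q^{10}+q^{11}-q^{12}-2q^{15}+q^{20}+O(q^{22})\bigr),\\
\theta&=\frac{\eta(z)^4}{\eta(2z)^2}=\sum_{x,y\in\Z}(-q)^{x^2+y^2}=1-4q+4q^2+4q^4-8q^5+O(q^8),\\
\psi&=\frac{\eta(2z)^4}{\eta(z)^2}=\sum_{x,y>0\text{ odd}}q^{(x^2+y^2)/8}\\
&=q^{1/4}\bigl(1+2q+q^2+2q^3+2q^4+3q^6+O(q^7)\bigr).
\end{align*}
Multiplying gives four cusp forms with the following coefficients:
\[
\begin{array}{l|rrrrrrr}
&a_1&a_5&a_{13}&a_{17}&a_{25}&a_{65}&a_{85}\\\hline
f_1=h(z)\theta(15z)&1&-1&0&0&1&4&-4\\
f_2=h(z)\theta(3z)&1&-1&-4&4&5&0&-16\\
f_3=h(2z)\psi(15z)&0&0&0&1&-1&1&-2\\
f_4=h(2z)\psi(3z)&0&1&-1&2&-2&2&-3
\end{array}
\]

\emph{The $f_j$ lie in $M(\xi)$.} The form $\eta(z)^2\eta(2z)^2=q^{1/4}+\cdots$ is an eigenvector of $w$, so its character on $\Gamma_0(2)$ is $\xi$. Dividing $f_j$ by it gives a product $\prod_{\delta\mid30}\eta(\delta z)^{n_\delta}$ of weight $0$. If $\sum\delta n_\delta$ and $\sum30n_\delta/\delta$ are divisible by $24$, such a product transforms under $\Gamma_0(30)$ by the quadratic character attached to $\prod\delta^{n_\delta}$ \cite[Theorem 1.64]{Ono}. Here the pairs of sums are $(0,-48)$, $(0,-24)$, $(96,-72)$ and $(24,-72)$, and $\prod\delta^{n_\delta}$ is always $5$ times a square.

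\emph{The $f_j$ are new.} The form $h(4z)$ is a Hecke eigenform of level $80$ and character $\left(\frac{-20}{\cdot}\right)$ \cite{DKM,Mar96}. Its third coefficient vanishes, so $U_3h=-h(3z)$. Also $U_3\theta=\theta(3z)$ and $U_3\psi=\psi(3z)$, because $3\mid x^2+y^2$ forces $3\mid x$ and $3\mid y$. Two applications of the rule $U_3\bigl(f(z)g(3z)\bigr)=(U_3f)(z)\,g(z)$ now give $U_3^2f_j=-f_j$. The map $f(z)\mapsto f(4z)$ embeds $M(\xi)$ in $S_2(480,\chi_5)$, respects old and new parts by Lemma~\ref{toric}(1), and turns $U_3$ into the usual Hecke operator. That operator preserves both parts, and by the Weil bound its eigenvalues on the old part have absolute value $\sqrt3$. So the old component of $f_j$ is zero.

The first four columns of the array are independent. Thus the $f_j$ are a basis of the new part of $M(\xi)$, and $(a_1,a_5,a_{13},a_{17})$ are coordinates on it. The coordinates of $U_5f$ are the coefficients $(a_5,a_{25},a_{65},a_{85})$ of $f$, whence
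\begin{align*}
U_5f_1&=-f_2,&U_5f_2&=-f_2-20f_3+4f_4,\\
U_5f_3&=-f_4,&4U_5f_4&=5f_1-f_2-4f_4.
\end{align*}
On the plane spanned by $f_1+4if_3$ and $f_2+4if_4$, the characteristic polynomial is
\[
X^2+(1+i)X+5i=(X-1+2i)(X+2-i).
\]
The conjugate plane gives the other two eigenvalues.
\end{proof}

For each of these four eigenvalues $x+iy$, the kernel of $U_5-x-yT$ on the new part of $B(\xi)$ has positive dimension and is stable under $T$. The identity components of the four kernels are independent, since they correspond to distinct eigenspaces of the $\Q(T)$-linear map $U_5$ on homology. As $\dim A^4=8$, one of them has dimension at most $2$. If $A$ were simple, this component would be isogenous to $A$, and $\End_\Q(A)$ would contain $\Q(i)$. This contradicts Lemma~\ref{toric}(2).

None of the surfaces in Corollary~\ref{seven} is simple, and Theorem~\ref{main} is proved.\qed

\end{document}
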